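# Logarithmic Connectivity Labels Under Vertex Failures by Weighted Shortcutting

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic *connectivity labeling scheme under vertex failures* with labels of $O(f^2\log f\cdot\log n)$ bits. For any set $F$ of at most $f$ failed vertices, the labels of $s$, $t$ and $F$ alone determine whether $s$ and $t$ are connected in $G\setminus F$. For every constant $f$ the length is $O(\log n)$, which is optimal.

In contrast, the schemes of Long, Pettie and Saranurak use $O(f^2\log^6 n)$ bits with randomization and $O(f^4\log^{7.5}n)$ bits without it. Our labels are shorter for every $f$, although our construction time is exponential in $f$.

Our scheme distributes the shortcut-based oracle of Li, Long, Pidugu, Saranurak and Wang among the vertices. It uses three ingredients: (i) *weighted shortcuts* over an unbreakable decomposition, (ii) *windows* that replace local search inside a bag, and (iii) *weighted names* whose lengths telescope along the decomposition.

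## 1 Introduction

We study *connectivity labels under vertex failures*. These are the distributed form of a vertex-failure connectivity oracle. There is no central data structure, and a query may read only the labels of the vertices that it mentions. The model goes back to the forbidden-set routing of Courcelle and Twigg [CT07].

**Problem.** A scheme has two phases.

- **Label:** Given an undirected $n$-vertex graph $G$ and a parameter $f$, assign a bit string to every vertex. The *label length* is the length of the longest string.
- **Query:** Given only the labels of $F\cup\{s,t\}$, where $|F|\le f$ and $s,t\notin F$, decide whether $s$ and $t$ are connected in $G\setminus F$.

**Polylogarithmic labels are known.** For $f=2$, Parter and Petruschka [PP22] obtained $O(\log^3 n)$ bits. Parter, Petruschka and Pettie [PPP24] gave the first labels of length $\mathrm{poly}(f,\log n)$, and Long, Pettie and Saranurak [LPS25] shortened them. Table 1 lists these bounds. Long [Lon26] recently gave a further polynomial-time construction alongside his vertex-failure distance labels; we have not checked its exponents and leave it out of the table.

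**The frontier: a single logarithm.** For constant $f$, the known lower bound is $\Omega(\log n)$. It is attained on graphs of bounded clique-width [CV03] and on 3-connected planar graphs [CGKT08]. It is also attained on all graphs for *edge* failures [DP21], where a deterministic bound of $O(\log^2 n)$ is now known for every $f$ [LPS26].

For vertex failures in general graphs, the schemes of [PPP24, LPS25] use hierarchies with logarithmically many levels and store vertex identifiers on every level. This alone costs $\log^2 n$ bits. To our knowledge, it has remained open whether $O(\log n)$ bits suffice for each fixed number of failures.

**Our results.** We show that they do, with a nearly quadratic dependence on $f$.

**Theorem 1.1 (Main theorem).** *For every $f\ge2$ there is a deterministic connectivity labeling scheme under $f$ vertex failures with label length $O(f^2\log f\cdot\log n)$. The labels can be computed in $f^{O(f)}n^{O(1)}$ time, and a query takes $\mathrm{poly}(f,\log n)$ time.*

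A standard counting argument shows that the logarithm is necessary, and that its coefficient must grow with $f$.

**Theorem 1.2.** *For $1\le f\le n/4$, every scheme that answers all queries correctly has label length $\Omega(f\log(n/f))$.*

Thus the optimal label length is $\Theta(\log n)$ for every fixed $f$. Our construction runs in polynomial time for $f=O(\log n/\log\log n)$, whereas the earlier ones do so for all $f$.

| | Det./Rand. | Label length |
|---|---|---|
| [PP22] ($f=2$ only) | Det. | $O(\log^3 n)$ |
| [PPP24] | Rand. | $O(f^3\log^5 n)$ |
| [PPP24] | Det. | $O(f^7\log^{13} n)$ |
| [LPS25] | Rand. | $O(f^2\log^6 n)$ |
| [LPS25] | Det. | $O(f^4\log^{7.5} n)$ |
| **This paper** | Det. | $O(f^2\log f\cdot\log n)$ |

*Table 1: Connectivity labels under $f$ vertex failures in general graphs.*

**Other consequences: mixed failures.** Subdivide every edge and give it the label of its subdivision vertex. The same bound then holds for any mixture of $f$ vertex and edge failures.

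**Techniques.** Our starting point is the oracle of Li et al. [LLP+26], which builds on Pilipczuk et al. [PSS+22]. It works on an unbreakable decomposition and rests on two ideas. First, torsos stored on a few *shortcuts* carry connectivity across failure-free parts of the tree. Second, a search inside a bag may stop after seeing more than $f$ vertices, so *truncated neighbor lists* suffice. We distribute both ideas among the labels.

Two further tools come from earlier work. Cutting an Euler tour of a low-degree tree at the failed vertices is due to Duan and Pettie [DP20]. Letting a failed vertex store the next few neighbors along such a tour appears in [LPS25]. Combining heavy paths with alphabetic codes is the method of Alstrup et al. [AGKR04] for nearest common ancestor labels.

Our main new step is a labeling of a single bag in which an element pays only for the logarithm of its *relative weight* (Lemma 4.2).

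**Organization.** Section 2 outlines the scheme and Section 3 collects the tools. Section 4 constructs the labels. Section 5 gives the query algorithm and proves Theorem 1.1, assuming Lemma 4.2, which is proved in Section 6. Section 7 proves Theorem 1.2, and Section 8 lists open problems.

## 2 Overview

**The unbreakable decomposition framework.** We decompose $G$ along separators of size at most $f$ so that, after any $f$ failures, at most one component contains more than $f$ vertices of any given bag. Inside a bag it therefore suffices to explore a component completely or to certify that it is large.

The path from the root to a vertex $v$ meets $O(\log n)$ heavy paths of the decomposition. The label of $v$ has one block for each of them. The block describes the node at which $v$ leaves the heavy path, and it holds shortcuts leading to that node.

**Weighted shortcuts.** A torso can be written in $O(f^2)$ bits, because it refers to vertices only by their positions in two adhesions. We choose two-hop shortcuts on each heavy path so that a node carrying a fraction $p$ of the weight of the path stores $O(1+\log(1/p))$ torsos.

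**Windows.** We list the incidences of a bag along tours of low-degree trees. Each failure cuts these lists in $O(f)$ places. For each cut, it stores the first $O(f)$ distinct vertices seen after the cut. An uncut stretch of a list then either reveals all its neighbors or is certified to lie in a large component.

**Weighted names.** Each block mentions $O(f^2)$ objects of a bag. Global identifiers would cost $\log n$ bits per object and $\log^2 n$ bits overall. Instead we give short names to the objects mentioned by heavy elements. If $n_1\ge n_2\ge\cdots$ are the subtree sizes at the tops of the heavy paths of $v$, then block $i$ costs $O(f^2(\log f+\log(n_i/n_{i+1})))$ bits. The sum telescopes.

## 3 Preliminaries

**Graphs.** Logarithms are binary. For $C\subseteq V(G)$, let $N(C)$ be the set of vertices outside $C$ with a neighbor in $C$. We assume that $G$ is connected. Otherwise we label each component separately, prepend its index, and ignore failures outside the component of $s$.

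Fix a linear order of $V(G)$. The $i$-th *slot* of a vertex set refers to its $i$-th vertex. Throughout, $k=f+2$.

**Tree decompositions.** Let $(T,\mathsf{bag})$ be a rooted tree decomposition. For a node $x$:

- $\mathsf{adh}(x)$ is the intersection of $\mathsf{bag}(x)$ with the bag of the parent of $x$, and is empty at the root;
- $\mathsf{mrg}(x)=\mathsf{bag}(x)\setminus\mathsf{adh}(x)$;
- $\mathsf{comp}(x)$ is the union of the margins $\mathsf{mrg}(y)$ over the subtree of $x$.

The margins partition $V(G)$. We write $x_v$ for the node whose margin contains $v$.

**Unbreakable decompositions.** A *separation* is a pair $(L,R)$ with $L\cup R=V(G)$ and no edge between $L\setminus R$ and $R\setminus L$.

**Theorem 3.1** ([CKL+21]; see also [Kor25]). *Given $G$ and $f\ge 2$, one can compute in $f^{O(f)}n^{O(1)}$ time a tree decomposition with adhesions of size at most $f$ and the following property. No separation $(L,R)$ with $|L\cap R|\le f$ has more than $f$ vertices of the same bag in each of $L$ and $R$.*

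We need no bound on the depth of the tree, and we use unbreakability only in $G$ itself. The following normalization is standard (see [BP16]).

**Lemma 3.2.** *In the same time one can compute a rooted tree decomposition $(T,\mathsf{bag})$ in which every node $x$ satisfies:*

1. *$\mathsf{mrg}(x)\ne\emptyset$, and $G[\mathsf{comp}(x)]$ is connected.*
2. *$\mathsf{adh}(x)=N(\mathsf{comp}(x))$, and $|\mathsf{adh}(x)|\le f$.*
3. *If $|F|\le f$, at most one component of $G\setminus F$ contains more than $f$ vertices of $\mathsf{bag}(x)$.*

*Proof.* Root the decomposition of Theorem 3.1 and call its bags $\beta(\cdot)$. For a connected set $C$, the nodes whose bags meet $C$ form a subtree. Let $t(C)$ be its top node.

Starting from $C=V(G)$, create a node with bag $M\cup N(C)$, where $M=C\cap\beta(t(C))$. Create its children recursively from the components $C'$ of $G[C\setminus M]$. Since $N(C')\subseteq M\cup N(C)$, this is a tree decomposition. The node created from $C$ has margin $M$, component $C$ and adhesion $N(C)$.

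We claim that $N(C)$ lies in the old adhesion of $t(C)$. This is trivial for $V(G)$. Suppose it holds for $C$, and consider a child $C'$. Then $t(C')$ is a strict descendant of $t(C)$. Every $u\in N(C')$ belongs to $\beta(t(C))$. It also shares a bag with a vertex of $C'$, and that bag is in the subtree of $t(C')$. Hence $u$ is in the old adhesion of $t(C')$, which proves the claim.

So adhesions have size at most $f$, and every new bag is contained in an old bag. If two components $C_1,C_2$ of $G\setminus F$ violated property 3, the separation $(C_1\cup F,\,V(G)\setminus C_1)$ would contradict Theorem 3.1. ∎

**Heavy paths.** Let $\mathsf{size}(x)=|\mathsf{comp}(x)|$. At every non-leaf node, one child of maximum size is *heavy* and the others are *light*. This partitions $T$ into heavy paths. Define
$$w(x)=|\mathsf{mrg}(x)|+\sum_{z\text{ a light child of }x}\mathsf{size}(z).$$
The weights $w$ on a heavy path sum to the size of its top node.

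**Alphabetic codes.** We use the following classical code twice.

**Theorem 3.3** ([GM59]). *For positive integer weights $w_1,\dots,w_\ell$ with sum $\Omega$, one can compute in polynomial time a prefix-free binary code whose codewords increase lexicographically and whose $i$-th codeword has length at most $\log(\Omega/w_i)+2$.*

All fields of a label are stored in self-delimiting form, which changes lengths by a constant factor.

## 4 Preparing the labels

Fix the decomposition of Lemma 3.2.

### 4.1 Torsos and weighted shortcuts

Let $x$ be an ancestor of $y$, possibly $y$ itself. As in [PSS+22, LLP+26], $\mathsf{torso}(x,y)$ is a graph on $\mathsf{adh}(x)\cup\mathsf{adh}(y)$. Two of its vertices are adjacent if $G$ has a path between them whose interior lies in
$$\mathsf{comp}(x)\setminus\bigl(\mathsf{comp}(y)\cup\mathsf{adh}(y)\bigr).$$
We encode a torso by recording which slots of the two adhesions hold the same vertex and which hold adjacent vertices. This takes $O(f^2)$ bits.

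**Lemma 4.1.** *Let $x_1,\dots,x_\ell$ be a heavy path, listed from the top. Each $x_j$ can be given a string $\sigma(x_j)$ of $O\bigl(f^2(1+\log(\mathsf{size}(x_1)/w(x_j)))\bigr)$ bits such that:*

1. *$\sigma(x_j)$ contains $\mathsf{torso}(x_1,x_j)$.*
2. *From $\sigma(x_i)$ and $\sigma(x_j)$ one can compare $i$ and $j$.*
3. *If $i<j$, these two strings yield $\mathsf{torso}(x_{i+1},x_c)$ and $\mathsf{torso}(x_c,x_j)$ for some $c$ with $i<c\le j$.*

*Proof.* Apply Theorem 3.3 to the weights $w(x_j)$. For a binary string $\gamma$, let $c(\gamma)$ be the least index whose codeword starts with $\gamma1$, if there is one.

The string $\sigma(x_j)$ contains the codeword of $j$ and $\mathsf{torso}(x_1,x_j)$. For every proper prefix $\gamma$ of this codeword for which $c=c(\gamma)$ exists, it also contains

- $\mathsf{torso}(x_{j+1},x_c)$ if the codeword continues with $0$, in which case $j<c$;
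- $\mathsf{torso}(x_c,x_j)$ if the codeword continues with $1$, in which case $c\le j$.

The length bound and the first two properties follow. For $i<j$, let $\gamma$ be the longest common prefix of their codewords. The codeword of $i$ continues with $0$ and that of $j$ with $1$. So $c=c(\gamma)$ gives the third property. ∎

### 4.2 Labels inside a bag

A *bag instance* consists of a hypergraph on an ordered vertex set $W$ and a set $A\subseteq W$ with $|A|\le k$. Every hyperedge has at most $k$ vertices, and parallel hyperedges are allowed. Let $I$ be the bipartite incidence graph of the hypergraph.

The *elements* are the hyperedges and the vertices of $W\setminus A$. Some elements $e$ have a positive integer weight $\omega(e)$, and $\Omega$ denotes the total weight.

A *local query* specifies a non-empty set $M$ of weighted elements, called *marked*, and a set $D\subseteq M\cup A$ with $|D|\le k$, whose members are *deleted*. Its *ports* are the vertices of $A$, the marked vertices, and the vertices of the marked hyperedges. Ports in $A$ or in a hyperedge are referred to by their slots. A component of $I\setminus D$ is *large* if it contains more than $k$ vertices of $W$.

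**Lemma 4.2.** *One can compute in polynomial time distinct strings $\lambda(e)$ for the weighted elements, of length $O\bigl(k^2\log(k\Omega/\omega(e))\bigr)$, with the following property. Suppose we are given $\lambda(e)$ for all $e\in M$, and are told which members of $M$ and which slots of $A$ are deleted. Then we can compute, in time polynomial in the length of this input:*

1. *which ports are the same vertex, and which ports are deleted;*
2. *an equivalence relation $\approx$ on the surviving ports such that*
   - *(a) ports in the same component of $I\setminus D$ are equivalent;*
   - *(b) equivalent ports lie in the same component of $I\setminus D$, or both lie in large components.*

The proof is deferred to Section 6.

For each node $y$ we form a bag instance with $W=\mathsf{bag}(y)$ and $A=\mathsf{adh}(y)$. Its hyperedges are the edges of $G[\mathsf{bag}(y)]$ and, for each child $z$, a hyperedge $h_z$ on $\mathsf{adh}(z)$. The weights are

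- $1$ for each vertex of $\mathsf{mrg}(y)$;
- $\mathsf{size}(z)$ for $h_z$ when $z$ is light;
- $w(y)$ for $h_z$ when $z$ is heavy.

Thus $\Omega\le2w(y)$. Write $I_y$ for the incidence graph and $\lambda_y$ for the resulting strings.

### 4.3 The labels

Let $\Pi_1,\dots,\Pi_r$ be the heavy paths met by the path from the root to $x_v$. Let $y_i$ be the last node of this path on $\Pi_i$. We call $y_1,\dots,y_r$ the *exit nodes* of $v$.

For $i<r$, let $e_i=h_z$, where $z$ is the top node of $\Pi_{i+1}$. Let $e_r=v$. The label of $v$ consists of $r$ blocks, and block $i$ contains:

1. the string $\sigma(y_i)$;
2. the string $\lambda_{y_i}(e_i)$, and a bit telling whether $i=r$;
3. the string $\lambda_{y_i}(h_z)$ for the heavy child $z$ of $y_i$, if it has one.

**Lemma 4.3.** *Every label has $O(f^2\log f\cdot\log n)$ bits.*

*Proof.* Let $n_i$ be the size of the top node of $\Pi_i$, and put $n_{r+1}=1$. Then $\omega(e_i)=n_{i+1}$ and $n_{i+1}\le w(y_i)\le n_i$. By Lemmas 4.1 and 4.2, block $i$ has length
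$$O\!\left(k^2\Bigl(\log k+\log\frac{n_i}{w(y_i)}+\log\frac{w(y_i)}{n_{i+1}}\Bigr)\right)=O\!\left(k^2\Bigl(\log k+\log\frac{n_i}{n_{i+1}}\Bigr)\right).$$
A light child has at most half the size of its parent, so $r\le1+\log n$. Summing over $i$ gives $O(k^2(r\log k+\log n))$. ∎

Every step after Theorem 3.1 takes polynomial time. This proves the length and construction bounds of Theorem 1.1.

## 5 Query algorithm

Let $Q=F\cup\{s,t\}$, so $|Q|\le k$. Call a node *important* if it is an exit node of some vertex of $Q$. Call a child $z$ of an important node *affected* if $\mathsf{comp}(z)\cap Q\ne\emptyset$.

### 5.1 Cutting the decomposition into pieces

The first blocks of all labels concern the heavy path of the root. Among blocks that concern the same heavy path, Lemma 4.1 identifies and orders the exit nodes. Two labels continue to the same next heavy path exactly when they have the same exit node and the same hyperedge $e_i$. So we can recover all important nodes, their order on each heavy path, and the way these paths attach to one another.

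We also learn the affected children of each important node $y$. The affected light children are those whose hyperedges occur as some $e_i$ at $y$. The heavy child is affected exactly when another important node lies below $y$ on its heavy path.

We partition $T$ into connected *pieces* of two kinds.

- **Bag pieces.** Each important node $y$ forms a piece together with the subtrees of its unaffected children. Its *ports* are $\mathsf{adh}(y)$, the vertices of $Q\cap\mathsf{mrg}(y)$, and $\mathsf{adh}(z)$ for the affected children $z$.
- **Shortcut pieces.** Consider a heavy path $x_1,\dots,x_\ell$ that has an important node. For its first important node $x_j$, take $\mathsf{torso}(x_1,x_j)$. For each two consecutive important nodes, take the two torsos from Lemma 4.1(3). The piece of $\mathsf{torso}(x,y)$ consists of the nodes in the subtree of $x$ but not in the subtree of $y$. Its *ports* are $\mathsf{adh}(x)\cup\mathsf{adh}(y)$.

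A torso with $x=y$ only copies slots, and we ignore it in the analysis.

Going down from the root shows that the pieces partition $T$. Indeed, on each heavy path above they cover everything except the subtrees of affected light children, and each such child starts another heavy path with an important node.

For a piece $X$, let $G_X$ be the subgraph induced by the union of its bags. Contracting the pieces gives a tree decomposition of $G$. Each of its adhesions consists of ports of both incident pieces. We record two consequences.

**Claim 5.1.**

1. *A vertex lying in two of the graphs $G_X$ is a port of every piece whose graph contains it. All its copies are identified by matching equal ports within pieces and equal slots across adhesions.*
2. *In the piece of $\mathsf{torso}(x,y)$, every vertex of $Q$ in $G_X$ belongs to $\mathsf{adh}(x)$.*

*Proof.* The pieces whose graphs contain a given vertex form a subtree, and the vertex is in the adhesion of every edge of this subtree. This gives part 1.

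For part 2, a vertex of $Q$ in $\mathsf{comp}(x)\setminus\mathsf{comp}(y)$ would have an exit node on the path from $x$ to the parent of $y$. That path contains no important node. ∎

### 5.2 Processing the pieces

We process the pieces from the top. On reaching a piece, we know which slots of its top adhesion hold failed vertices. Initially that adhesion is empty. For each piece we find its failed ports and compute a graph $H_X$ on its surviving ports.

**Shortcut pieces.** By Claim 5.1(2), a port of $\mathsf{torso}(x,y)$ has failed exactly when it equals a failed vertex of $\mathsf{adh}(x)$. Let $H_X$ be the torso with these vertices removed.

**Bag pieces.** At an important node $y$, use the local query
$$M=(Q\cap\mathsf{mrg}(y))\cup\{h_z: z\text{ affected}\},\qquad D=(F\cap\mathsf{bag}(y))\cup\{h_z: z\text{ affected}\}.$$
The set $M$ is non-empty, and the blocks at $y$ contain $\lambda_y(e)$ for every $e\in M$. The sets $\mathsf{bag}(y)$ and $\mathsf{comp}(z)$, over all children $z$, are pairwise disjoint. Hence $|D|\le|Q|\le k$.

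The ports of this local query are the ports of the piece. Lemma 4.2 identifies the failed ones. Let $H_X$ join every two ports that are equivalent under $\approx$.

**Lemma 5.2.** *For every piece $X$ and surviving ports $u,v$ of $X$:*

1. *If $u$ and $v$ are adjacent in $H_X$, they are connected in $G\setminus F$.*
2. *If $u$ and $v$ are connected in $G_X\setminus F$, they are connected in $H_X$.*

*Proof.* Consider a shortcut piece. The interior of a path that defines a torso edge avoids $F$, by Claim 5.1(2). This gives part 1. Cutting a path of $G_X\setminus F$ at its ports gives a sequence of torso edges, which proves part 2.

Now consider the bag piece of $y$. If $h_z$ is not deleted, then $\mathsf{comp}(z)$ avoids $F$, is connected, and is adjacent to every vertex of $\mathsf{adh}(z)$. So the vertices of any component of $I_y\setminus D$ are connected in $G\setminus F$. By Lemma 3.2(3), all large components of $I_y\setminus D$ lie in the same component of $G\setminus F$. Part 1 now follows from Lemma 4.2(b).

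For part 2, take a path between two ports in $G_X\setminus F$. Any two consecutive vertices of $\mathsf{bag}(y)$ on it are adjacent in $G$, or are joined through $\mathsf{comp}(z)$ for one unaffected child $z$. In both cases they share a surviving hyperedge. So the ends of the path are connected in $I_y\setminus D$, and Lemma 4.2(a) applies. ∎

### 5.3 Complete query process

Let $H$ be the union of the graphs $H_X$, with copies of the same vertex identified as in Claim 5.1(1). The vertices $s$ and $t$ belong to $H$, since $x_s$ and $x_t$ are important. We answer "connected" exactly when $s$ and $t$ are connected in $H$.

If they are connected in $H$, they are connected in $G\setminus F$ by Lemma 5.2(1).

Conversely, take an $s$–$t$ path in $G\setminus F$. Assign each of its edges to a piece whose graph contains that edge, and cut the path wherever the assigned piece changes. By Claim 5.1(1), both ends of each subpath are ports of its piece. This includes $s$ and $t$: each is a port of its own bag piece, and lies in two graphs if it occurs in any other piece. By Lemma 5.2(2), the ends of each subpath are connected in $H$.

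The algorithm runs in time polynomial in the total length of the labels. This proves Theorem 1.1, given Lemma 4.2.

## 6 Labels for a single bag

In this section we prove Lemma 4.2. We first describe the strings in terms of abstract objects, and name the objects afterwards.

### 6.1 Hubs, cells and lists

A vertex $v\in W\setminus A$ is a *hub* if $I$ contains $2k$ paths of length two that start at $v$ and are otherwise disjoint. Hubs can be found by bipartite matching. At least $k$ of these paths survive if $v$ does. Hence **every surviving hub lies in a large component.**

The *anchors* are the hubs and the vertices of $A$. All other vertices are *ordinary*. Give each ordinary vertex $v$ a private hyperedge $\{v\}$, which is never marked or deleted. A *cell* is a component of $I$ after removing the anchors. All neighbors of a cell are anchors.

We build two kinds of lists. Each entry of a list has a set of vertices called its *targets*.

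**The list of a cell.** Let $K$ be a cell with at least one ordinary vertex. Take a minimal subtree $\tau$ of $K$ containing all its ordinary vertices. No hyperedge is a leaf of $\tau$. So the edges of $\tau$ at an ordinary vertex extend to paths of length two that are otherwise disjoint. Since the vertex is not a hub, its degree in $\tau$ is less than $2k$.

Walk around $\tau$ from an ordinary vertex, traversing every edge twice, and write down each traversed edge as an entry $(v,h)$. When the walk first stands at an ordinary vertex $v$, insert the *block of $v$*. It consists of all incidences $(v,h)$ at $v$, starting with $(v,\{v\})$. This first entry is the *home* of $v$.

Call the resulting list $L_K$. An entry $(v,h)$ *uses* $v$ and $h$, and its targets are the vertices of $h$. The list has two properties.

- **(L1)** Any two consecutive entries use a common element.
- **(L2)** The entries using a given element form at most $3k$ intervals.

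Property (L1) holds by construction. For (L2), the walk visits a vertex at most $2k$ times, and each visit contributes one interval. A hyperedge has at most $k$ incidences, and each is written at most three times.

**The list of a vertex $a\in A$.** The list $L_a$ has the following entries, in any order:

- an entry $(a,K)$ for every cell $K$ adjacent to $a$, whose targets are the anchors adjacent to $K$;
- an entry $(a,h)$ for every hyperedge $h\ni a$, whose targets are the anchors in $h$.

### 6.2 Windows and names

Let $p$ be an entry of a list. For each vertex $u$ that is a target of $p$ or of a later entry of that list, let $j(u)$ be the first such entry. The *window at $p$* records $p$ and the pairs $(u,j(u))$ for

- all such vertices $u$ in $A$;
- the $2k+1$ such vertices $u\notin A$ with the earliest $j(u)$, or all of them if there are fewer. Ties are broken arbitrarily.

A window has at most $3k+1$ pairs.

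To *store a list header* means to store the first and last entries of the list and the window at its first entry. To *store an interval* means to store its first and last entries and the window at the next entry of the list, if there is one. Empty lists are skipped.

The string $\lambda(e)$ stores:

1. the element $e$, the vertices of $A$ in order, and the vertices of $e$ in order if $e$ is a hyperedge;
2. the header of $L_a$ for every $a\in A$;
3. if $e$ lies in a cell $K$: the header of $L_K$, every maximal interval of entries of $L_K$ that use $e$, and the one-entry interval $(a,K)$ of $L_a$ for each $a\in A$ adjacent to $K$;
4. if $e$ is a hyperedge: the one-entry interval $(a,e)$ of $L_a$ for each $a\in A\cap e$.

By (L2), this involves $O(k)$ windows. So $\lambda(e)$ mentions at most $Ck^2$ objects, for an absolute constant $C$. Here an *object* is an entry, an anchor or a hyperedge, and an ordinary vertex is represented by its home.

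Order the objects so that every list is consecutive and keeps its own order. Give each mentioned object the total weight of the elements whose strings mention it. These weights sum to at most $Ck^2\Omega$. The *name* of an object is its codeword from Theorem 3.3, together with $O(1)$ bits for its type.

Every object mentioned in $\lambda(e)$ has weight at least $\omega(e)$. Its name therefore has length $O(\log(k\Omega/\omega(e)))$. This proves the length bound. The strings are distinct, and comparing names proves part 1 of Lemma 4.2.

### 6.3 Answering a local query

Call a cell *open* if it contains a marked element. A cell that is not open contains nothing deleted. The *visible lists* are $L_K$ for open cells $K$, and $L_a$ for surviving $a\in A$. Their entries are classified as follows.

- An entry of $L_K$ is *dead* if it uses a deleted element.
- An entry $(a,K)$ is *dead* if $K$ is open.
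- An entry $(a,h)$ of $L_a$ is *dead* if $h$ is deleted.

All other entries are *live*. A *run* is a maximal interval of live entries in a visible list.

The given strings contain the headers of all visible lists. They also contain stored intervals whose union is exactly the set of dead entries. A run starts at the first entry of its list or immediately after one of these intervals, so the window at its first entry is available.

Names preserve order. We can therefore decide which of these candidate starts are live, which gives all runs. We can also decide whether a named entry belongs to a given run: it must lie in the same list, at or after the start, and before the next dead interval.

Call a surviving vertex *visible* if it is an anchor or lies in an open cell. All surviving ports are visible, and so are all surviving targets of entries in visible lists.

We build a graph $S$ whose nodes are the runs, the surviving vertices of $A$, and one extra node $\infty$. For a visible vertex $u$, define
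$$\varphi(u)=\begin{cases}u&\text{if }u\in A,\\ \infty&\text{if $u$ is a hub},\\ \text{the run containing the home of }u&\text{if $u$ is ordinary}.\end{cases}$$
The home of a surviving vertex is live, so $\varphi$ is well defined. It can be computed from the name of $u$.

Call a run $\rho$ *full* if its window has $2k+1$ pairs $(u,j)$ with $u\notin A$ and $j\in\rho$. The edges of $S$ join

- each run of $L_a$ to $a$;
- each run $\rho$ to $\varphi(u)$, for every pair $(u,j)$ of its window such that $j\in\rho$ and $u$ survives;
- each full run to $\infty$.

For surviving ports, put $u\approx v$ if $\varphi(u)$ and $\varphi(v)$ are connected in $S$. All of this takes polynomial time.

**Claim 6.1.** *Property (b) of Lemma 4.2 holds.*

*Proof.* We associate a component of $I\setminus D$ with every node of $S$ except $\infty$. A vertex $a\in A$ and the runs of $L_a$ get the component of $a$. The entries of a run of $L_K$ are edges of $I\setminus D$, and by (L1) they lie in a single component, which we associate with the run.

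In both cases, the component of a run contains all surviving targets of its entries. For a live entry $(a,K)$, this holds because $K$ is connected and contains nothing deleted. For the other entries, it holds because their hyperedge survives. Also, if $\varphi(u)\ne\infty$, then the component of $\varphi(u)$ contains $u$.

It follows that an edge of $S$ not incident with $\infty$ joins two nodes with the same component.

A run adjacent to $\infty$ has a surviving hub as a target, or is full. A full run has at least $2k+1-k=k+1$ surviving targets. In both cases its component is large. Finally, if $\varphi(u)=\infty$, then $u$ is a surviving hub and its component is large.

So two equivalent ports have the same component, unless their nodes are both connected to $\infty$. In that case both components are large. ∎

For property (a), we need two facts about windows.

**Claim 6.2.**

1. *If a surviving vertex $u$ is a target of an entry of a run $\rho$, then $\rho$ equals or is adjacent to $\varphi(u)$, unless $u\notin A$ and $\rho$ is full.*
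2. *If a run $\rho$ contains an entry from the block of an ordinary vertex $u$, then $\rho$ equals or is adjacent to $\varphi(u)$.*

*Proof.* In part 1, the entry $j(u)$, computed from the start of $\rho$, lies in $\rho$. If the window contains $(u,j(u))$, we are done. Otherwise $u\notin A$, and the window has $2k+1$ pairs with vertices outside $A$ and entries no later than $j(u)$. Then $\rho$ is full.

In part 2, the vertex $u$ survives because the entry is live. If $\rho$ contains the home of $u$, then $\rho=\varphi(u)$. Otherwise $\rho$ starts inside the block of $u$, so $u$ is a target of its first entry. That entry has at most $k$ targets, and all of them are in the window. ∎

**Claim 6.3.** *Property (a) of Lemma 4.2 holds.*

*Proof.* Take a path between two ports in $I\setminus D$, and cut it at its visible vertices. It suffices to show that $\varphi(u)$ and $\varphi(v)$ are connected in $S$ for each resulting segment with ends $u,v$.

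The interior of a segment is non-empty and contains no anchor, so it lies in one cell $K$. If $K$ is open, all its surviving vertices are visible, and the interior is a single surviving hyperedge $h$. If $K$ is not open, none of its vertices is visible, so $u$ and $v$ are anchors. There are three cases, up to symmetry.

*Case 1: both ends are hubs.* Then $\varphi(u)=\varphi(v)=\infty$.

*Case 2: $u\in A$ and $v$ is an anchor.* The list $L_u$ has a live entry with target $v$. It is $(u,h)$ if $K$ is open, and $(u,K)$ otherwise. Its run $\rho$ is adjacent to $u$. By Claim 6.2(1), either $\rho$ is adjacent to $\varphi(v)$, or $v$ is a hub and $\rho$ is full. In the latter case $\rho$ is adjacent to $\infty=\varphi(v)$.

*Case 3: $u$ is ordinary.* Then $K$ is open, and the entry $(u,h)$ in the block of $u$ is live. By Claim 6.2(2), its run $\rho$ is connected to $\varphi(u)$. Since $v$ is a target of this entry, Claim 6.2(1) connects $\rho$ to $\varphi(v)$, unless $v\notin A$ and $\rho$ is full.

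In that remaining situation, $\varphi(u)$ is connected to $\infty$. If $v$ is a hub, we are done. If $v$ is ordinary, repeat the argument with $u$ and $v$ exchanged. It connects $\varphi(v)$ to $\varphi(u)$ or to $\infty$, and either suffices. ∎

This completes the proofs of Lemma 4.2 and Theorem 1.1.

## 7 Lower bound

*Proof of Theorem 1.2.* Fix a clique $Z$ on $\lceil n/2\rceil$ vertices. Join each of the other $\lfloor n/2\rfloor$ vertices $u$ to an arbitrary set $N_u\subseteq Z$ of size $f$.

Let $F\subseteq Z$ have size $f$, and let $t\in Z\setminus F$. Then $u$ and $t$ are disconnected in $G\setminus F$ exactly when $F=N_u$. So the assignment of labels to vertices determines all the sets $N_u$. If labels have at most $b$ bits, then
$$2^{(b+1)n}\ \ge\ \binom{\lceil n/2\rceil}{f}^{\lfloor n/2\rfloor}\ \ge\ \Bigl(\frac{n}{2f}\Bigr)^{f\lfloor n/2\rfloor}.$$
Hence $b=\Omega(f\log(n/f))$. ∎

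## 8 Discussions and open problems

Theorems 1.1 and 1.2 determine the dependence of the label length on $n$. For $f\le n^{1-\varepsilon}$ with fixed $\varepsilon>0$, they leave a gap of $O(f\log f)$. We do not resolve the following questions.

1. **Optimal dependence on $f$.** Do $O(f\log n)$ bits suffice? Both our torsos and our bag labels are quadratic in $f$, so both would have to change.

2. **Polynomial construction for all $f$.** Theorem 3.1 is the only step that takes exponential time. Can labels of length $\mathrm{poly}(f)\log n$ be computed in time polynomial in both $f$ and $n$?

3. **Query time independent of $n$.** Our query algorithm visits $O(f\log n)$ pieces. Can labels of this length be decoded in $\mathrm{poly}(f)$ word operations, as the central oracle of [LLP+26] can be queried?

## References

- **[AGKR04]** S. Alstrup, C. Gavoille, H. Kaplan, T. Rauhe. Nearest common ancestors: a survey and a new algorithm for a distributed environment. *Theory of Computing Systems*, 2004.
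- **[BP16]** M. Bojańczyk, M. Pilipczuk. Definability equals recognizability for graphs of bounded treewidth. *LICS*, 2016.
- **[CGKT08]** B. Courcelle, C. Gavoille, M. M. Kanté, A. Twigg. Connectivity check in 3-connected planar graphs with obstacles. *Electronic Notes in Discrete Mathematics*, 2008.
- **[CKL+21]** M. Cygan, P. Komosa, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, S. Saurabh, M. Wahlström. Randomized contractions meet lean decompositions. *ACM Transactions on Algorithms*, 2021.
- **[CT07]** B. Courcelle, A. Twigg. Compact forbidden-set routing. *STACS*, 2007.
- **[CV03]** B. Courcelle, R. Vanicat. Query efficient implementation of graphs of bounded clique-width. *Discrete Applied Mathematics*, 2003.
- **[DP20]** R. Duan, S. Pettie. Connectivity oracles for graphs subject to vertex failures. *SIAM Journal on Computing*, 2020.
- **[DP21]** M. Dory, M. Parter. Fault-tolerant labeling and compact routing schemes. *PODC*, 2021.
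- **[GM59]** E. N. Gilbert, E. F. Moore. Variable-length binary encodings. *Bell System Technical Journal*, 1959.
- **[Kor25]** T. Korhonen. Linear-time algorithms for $k$-edge-connected components, $k$-lean tree decompositions, and more. *STOC*, 2025. arXiv:2411.02658.
- **[LLP+26]** X. Li, Y. Long, D. Pidugu, T. Saranurak, B. Wang. Connectivity oracle under vertex failures by shortcutting unbreakable decomposition. arXiv:2605.07168, 2026.
- **[Lon26]** Y. Long. Vertex-failure distance oracles and labeling schemes: compact and constant-approximate. arXiv:2610.02016, 2026.
- **[LPS25]** Y. Long, S. Pettie, T. Saranurak. Connectivity labeling schemes for edge and vertex faults via expander hierarchies. *SODA*, 2025.
- **[LPS26]** Y. Long, S. Pettie, T. Saranurak. Deterministic edge-fault-tolerant connectivity labeling schemes with nearly optimal label size. arXiv:2609.09031, 2026.
- **[PP22]** M. Parter, A. Petruschka. Õptimal dual vertex failure connectivity labels. *DISC*, 2022.
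- **[PPP24]** M. Parter, A. Petruschka, S. Pettie. Connectivity labeling and routing with multiple vertex failures. *STOC*, 2024.
- **[PSS+22]** M. Pilipczuk, N. Schirrmacher, S. Siebertz, S. Toruńczyk, A. Vigny. Algorithms and data structures for first-order logic with connectivity under vertex failures. *ICALP*, 2022. arXiv:2111.03725.
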